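\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{btheorem}{Theorem}
\newtheorem{bcorollary}[btheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Isom}{\mathrm{Isom}}

\title{Rigid relatively hyperbolic groups with arbitrary peripherals}
\author{Claude}
\date{Autonomous unpublished manuscript}

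\begin{document}

\maketitle

\begin{abstract}
We prove that for every finite collection $\cH$ of finitely generated groups there are infinitely many quasi-isometry types of one-ended groups which are hyperbolic relative to $\cH$. This removes the hypotheses on $\cH$ from a theorem of Cordes and Hume.

The groups can be chosen to be $2$-generated, to have property (T), and to have no self-quasi-isometries other than those at finite distance from left multiplications. They are constructed by Dehn filling, and each is generated by two overlapping hyperbolic lattices.
\end{abstract}

\section{Introduction}

In \cite{CH}, Cordes and Hume studied the range of large-scale geometries available to a one-ended relatively hyperbolic group once its peripheral subgroups have been fixed. The purpose of this paper is to show that this range is always infinite, and that it always contains infinitely many groups which are quasi-isometrically rigid in the strongest sense.

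Relative hyperbolicity is preserved by quasi-isometries \cite{Dru}, but a given peripheral structure need not be. It is preserved when the peripherals are \textbf{non-relatively hyperbolic} (nRH), that is, not hyperbolic relative to any collection of proper subgroups. This was proved by Behrstock, Dru\c{t}u and Mosher \cite{BDM}, who also asked how groups with quasi-isometric nRH peripherals can be told apart.

The main theorem of \cite{CH} gives infinitely many quasi-isometry types of $1$-ended groups hyperbolic relative to $\cH$, provided that each member of $\cH$ is nRH or has finite stable dimension. Either condition makes it possible to separate the geometry one has added from the geometry already present in the peripherals. Invariants obtained from the cusped space and its boundary \cite{Groff,FGLS} also assume nRH peripherals. One cannot always reach the nRH case by refining the peripheral structure, as Dunwoody's inaccessible group shows \cite[Proposition 6.3]{BDM}. This leaves the following problem.

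\begin{question*}
Is there a finite collection of finitely generated groups which is the peripheral collection of only finitely many quasi-isometry types of $1$-ended groups?
\end{question*}

Our first result is that there is none.

\begin{btheorem}\label{bthm:all}
Let $\cH$ be any finite collection of finitely generated groups, with repetitions allowed. There are infinitely many quasi-isometry types of $1$-ended groups which are hyperbolic relative to $\cH$.
\end{btheorem}

Both the hypothesis and the conclusion are optimal. Peripheral subgroups of finitely generated groups are finitely generated, and, as noted in \cite{CH}, finite relative presentability \cite{Osin06} leaves only countably many groups which are hyperbolic relative to $\cH$.

In fact we determine all quasi-isometries of our examples. Call a finitely generated group $G$ \textbf{rigid} if for all $\lambda,\epsilon$ there is an $R$ such that every $(\lambda,\epsilon)$-quasi-isometry $G\to G$ is within distance $R$ of a left multiplication, and if distinct left multiplications are at infinite distance. In particular, the natural map from a rigid group to its quasi-isometry group is an isomorphism.

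\begin{btheorem}\label{bthm:rigid}
Let $\cH$ be any finite collection of finitely generated groups. There is an infinite family $(G_k)_{k\in\N}$ of pairwise non-quasi-isometric $1$-ended groups, each of which is hyperbolic relative to $\cH$, is rigid, is $2$-generated and has property \textup{(T)}. If every member of $\cH$ is torsion-free, the $G_k$ can be chosen torsion-free.
\end{btheorem}

So the self-quasi-isometries of $G_k$ coarsely permute the peripheral cosets, with no nRH assumption. We record two further consequences.

\begin{bcorollary}\label{bcor}
Any finitely generated group quasi-isometric to $G_k$ admits a homomorphism to $G_k$ with finite kernel and finite index image. Every countable group embeds in a rigid $2$-generated group with property \textup{(T)}, and there are $2^{\aleph_0}$ quasi-isometry types of such groups.
\end{bcorollary}

Our most general statement finds these groups among the quotients of a given relatively hyperbolic group.

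\begin{btheorem}\label{bthm:quot}
Let $\Lambda$ be a finitely generated group which is hyperbolic relative to a finite collection $\cH$ of proper subgroups. Suppose that $\Lambda$ is not virtually cyclic and has no non-trivial finite normal subgroup. There are epimorphisms $\Lambda\to G_k$, $k\in\N$, injective on each member of $\cH$, such that the $G_k$ are pairwise non-quasi-isometric, and each is hyperbolic relative to the images of the members of $\cH$, $1$-ended, rigid, $2$-generated and has property \textup{(T)}. If $\Lambda$ is torsion-free, the $G_k$ can be chosen torsion-free.
\end{btheorem}

The assumption on finite normal subgroups is necessary as soon as some peripheral is infinite. Such a subgroup lies in every infinite peripheral, so it survives in $G_k$, whereas a rigid group has no non-trivial finite normal subgroup.

\medskip
The difficulty in Theorem \ref{bthm:all} is that whatever geometry we add may already occur inside a peripheral. We therefore recognise the added geometry by the way it is arranged. Each $G_k$ is generated by two closed hyperbolic $n$-manifold groups whose intersection is not cyclic. Their cosets cover $G_k$, and any two are linked by a chain of cosets in which consecutive terms have unbounded intersection. A homological argument shows that a quasi-isometry sends each of these cosets close to another one, or close to a peripheral coset. If the second possibility occurred once, it would propagate along the chains and trap the whole group near a single peripheral coset. So the cosets are preserved, and pattern rigidity then shows that the commensurability classes of the two lattices are quasi-isometry invariants. These invariants are defined only for groups of this special form; we do not answer the question of \cite{BDM} for general groups.

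Several ingredients have antecedents. Quotients with prescribed peripherals, including ones with property (T), are provided by Arzhantseva, Minasyan and Osin \cite{AMO}, without information on their quasi-isometry types. Hyperbolic groups equal to their quasi-isometry groups were constructed by Kapovich and Kleiner \cite{KK}. Pattern rigidity is due to Schwartz \cite{Sch} and, in the generality we need, to Biswas \cite{Bis}. Its use to control quasi-isometries of groups assembled from lattices goes back to Mosher, Sageev and Whyte \cite{MSW}; see also \cite{Bis,MSSW}. Those three works concern graphs of groups, and our Proposition \ref{prop:trap} is a substitute for the Bass--Serre tree. Finally, the device of producing a common quotient with controlled homology by Dehn filling in a free product is that of Petrosyan and Sun \cite[Theorem E]{PS}.

\subsection*{Plan of the paper}

Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:frames} we introduce frames, which axiomatise the pair of lattices described above, and analyse quasi-isometries between groups with frames. Such groups are constructed in Section \ref{sec:construct}. The results of this introduction are deduced in Section \ref{sec:thms}.

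\section{Preliminaries}\label{sec:prelim}

Finitely generated groups carry word metrics, and $[Y]_r$ is the closed $r$-neighbourhood of a set $Y$. Collections of subgroups are finite and indexed. We write $LC(\cP)$ for the set of left cosets of the members of $\cP$. The collection $\cP$ is \textbf{almost malnormal} in $G$ if, for $P,P'\in\cP$ and $g\in G$, the group $P\cap gP'g^{-1}$ is finite unless $P$ and $P'$ are the same member and $g\in P$.

Two subsets $Y,Z$ of a metric space \textbf{overlap} if $[Y]_r\cap[Z]_r$ is unbounded for some $r$. This relation is preserved by quasi-isometries.

\begin{lemma}\label{lem:cosets}\textup{\cite[Proposition 9.4]{Hru}}
Let $gP$ and $hQ$ be cosets of subgroups of a finitely generated group. For all sufficiently large $r$, the set $[gP]_r\cap[hQ]_r$ is at finite Hausdorff distance from $gPg^{-1}\cap hQh^{-1}$. In particular, the cosets overlap exactly when this subgroup is infinite.
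\end{lemma}

\subsection{Peripheral structures}

We use relative hyperbolicity in any of its equivalent senses \cite{Bow,Osin06,Hru}. A free product is hyperbolic relative to its factors, and a hyperbolic group is hyperbolic relative to the empty collection.

\begin{theorem}\label{thm:rh}
Let $G$ be finitely generated and hyperbolic relative to $\cP$.
\begin{enumerate}[\rm(a)]
\item \textup{\cite{Osin06,DS}} The collection $\cP$ is almost malnormal, and its members are finitely generated and undistorted.
\item \textup{\cite[Corollary 1.14]{DS}, \cite[Theorem 2.40]{Osin06}} If $P\in\cP$ is hyperbolic relative to $\cQ$, then $G$ is hyperbolic relative to $(\cP\setminus\set{P})\cup\cQ$. Hyperbolic members of $\cP$ may be deleted.
\item \textup{\cite[Theorems 1.5 and 9.1]{Hru}} If $Q\leq G$ is finitely generated and undistorted, then the infinite groups $Q\cap gPg^{-1}$, with $g\in G$ and $P\in\cP$, form finitely many $Q$-conjugacy classes, and $Q$ is hyperbolic relative to a set of representatives.
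\item \textup{\cite[Theorem 1.1]{Yang}, \cite[Theorem 1.5]{Hru}} If $\cQ$ consists of finitely generated undistorted subgroups and $\cP\cup\cQ$ is almost malnormal, then $G$ is hyperbolic relative to $\cP\cup\cQ$.
\item \textup{\cite[Theorem 0.1]{Dah}} If $C\in\cP$ is also a subgroup of a finitely generated group $A$, then $G*_CA$ is hyperbolic relative to $(\cP\setminus\set{C})\cup\set{A}$.
\end{enumerate}
\end{theorem}

By (b), a free peripheral subgroup may be replaced by any of its free factors. We have two sources of free peripherals.

\begin{theorem}\label{thm:free}
\begin{enumerate}[\rm(a)]
\item A non-elementary hyperbolic group with no non-trivial finite normal subgroup is hyperbolic relative to a free subgroup of any prescribed finite rank.
\item A group $\Lambda$ as in Theorem \ref{bthm:quot} has a quotient in which the members of $\cH$ embed and which is hyperbolic relative to $\cH\cup\set{F}$, with $F$ free of rank $2$. If $\Lambda$ is torsion-free, this quotient can be chosen torsion-free.
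\end{enumerate}
\end{theorem}

For (a), \cite[Theorem 6.14]{DGO} provides a hyperbolically embedded free subgroup of the given rank. It is undistorted and almost malnormal, so Theorem \ref{thm:rh}(d) applies. Part (b) is \cite[Theorem 1.1]{AMO}. The quotient there is obtained from $\Lambda*F$ by \cite[Theorem 2.4]{Osin10}, which also states that elements of finite order lift to elements of finite order.

\begin{theorem}[Dehn filling]\label{thm:fill}
Let $\Gamma$ be finitely generated and hyperbolic relative to $\cQ$. There is a finite set $\Omega\subseteq\Gamma\setminus\set{1}$ with the following property. For each $Q\in\cQ$ let $N_Q\lhd Q$ be disjoint from $\Omega$, and let $N$ be the normal closure of the $N_Q$ in $\Gamma$.
\begin{enumerate}[\rm(a)]
\item \textup{\cite[Theorem 1.1]{Osin07}} We have $N\cap Q=N_Q$, and $\Gamma/N$ is hyperbolic relative to the groups $Q/N_Q$.
\item \textup{\cite[Theorem 4.8]{GMS}, \cite{Sun}} The group $N$ is the free product of the groups $tN_Qt^{-1}$, where $Q\in\cQ$ and $t$ runs over a suitable set of representatives of $\Gamma/QN$.
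\end{enumerate}
\end{theorem}

\begin{definition}
A collection $\cP$ of subgroups \textbf{carries the $n$-th homology} of $G$ if the map $\bigoplus_{P\in\cP}H_n(P;M)\to H_n(G;M)$ is surjective for every $\R G$-module $M$.
\end{definition}

\begin{lemma}\label{lem:carry}
If $G$ is finitely generated and hyperbolic relative to $\cP$, then $\cP$ carries the $n$-th homology of $G$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{MPP}, $G$ acts on a contractible finite-dimensional simplicial complex, the relative Rips complex. Vertex stabilisers are finite or conjugate to members of $\cP$, and all other simplices have finite stabilisers. Finite groups have no homology in positive degrees with coefficients in real vector spaces. So, in total degree greater than the dimension of the complex, only the peripheral vertices contribute to the equivariant homology spectral sequence \cite[VII.7]{Brown}.
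\end{proof}

\subsection{Lattices and patterns}

From now on $X=\mathbb{H}^n$ with $n\geq4$, and $o\in X$ is a base point. A \textbf{lattice} is a discrete cocompact subgroup of $\Isom(X)$. A \textbf{manifold group} is a torsion-free orientation-preserving lattice. Two groups are \textbf{commensurable} if they have isomorphic finite index subgroups; for lattices this agrees, by Mostow rigidity, with the usual notion up to conjugacy. We write $\partial J\subseteq\partial X$ for the limit set of a subgroup $J$ of a lattice.

Call a lattice $\hat B$ \textbf{full} if it equals its commensurator in $\Isom(X)$. In that case any lattice containing a finite index subgroup of $\hat B$ lies in $\hat B$. The commensurator of a non-arithmetic lattice is a full lattice \cite[Chapter IX]{Mar}, and there are infinitely many commensurability classes of cocompact non-arithmetic lattices \cite{GL}. Hence we have the following.

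\begin{theorem}\label{thm:lattices}
For each $n\geq4$ there are infinitely many pairwise non-commensurable full lattices in $\Isom(\mathbb{H}^n)$.
\end{theorem}

A \textbf{pattern} for a lattice $B$ is a non-empty $B$-invariant family of closed proper subsets of $\partial X$, each with at least two points, of which only finitely many have spherical diameter at least $\delta$, for any $\delta>0$.

\begin{theorem}\label{thm:biswas}\textup{\cite{Bis}}
A quasiconformal homeomorphism of $\partial X$ which maps a pattern for one manifold group onto a pattern for another is induced by an isometry of $X$.
\end{theorem}

\begin{lemma}\label{lem:stab}
The stabiliser in $\Isom(X)$ of a pattern for $B$ is a lattice containing $B$.
\end{lemma}
\begin{proof}
By the finiteness condition the stabiliser is closed, and its identity component preserves each member of the pattern. Its Lie algebra is normalised by $B$, so by Borel density it is zero or all of $\mathfrak{so}(n,1)$. The latter is impossible, since the identity component of $\Isom(X)$ is transitive on $\partial X$.
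\end{proof}

\section{Quasi-isometries of groups with frames}\label{sec:frames}

\subsection{Locating hyperbolic spaces}

Our first task is to find the quasi-isometrically embedded copies of $X$ in a group. The next proposition assumes nothing about the subgroups beyond the homological condition.

\begin{proposition}\label{prop:trap}
Let $G$ be finitely generated, and suppose that $\cP$ carries the $n$-th homology of $G$. For all $\lambda,\epsilon$ there is an $R$ such that the image of any $(\lambda,\epsilon)$-quasi-isometric embedding $\mathbb{H}^n\to G$ lies in $[Y]_R$ for some $Y\in LC(\cP)$.
\end{proposition}

We use the standard chains of coarse homology. A \textbf{$k$-chain} on a metric space $Y$ is a formal real linear combination of elements of $Y^{k+1}$, possibly infinite, subject to two conditions: each bounded set meets only finitely many of the tuples which occur, and these tuples have uniformly bounded diameter. Any such bound is a \textbf{scale} of the chain. The boundary is the usual alternating sum. Coarsely Lipschitz maps for which preimages of bounded sets are bounded induce chain maps. Two such maps at finite distance induce the same map on homology, by the prism operator.

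Orient $X$. A tuple $\sigma\in X^{n+1}$ spans a straight simplex $\Delta_\sigma$ in its convex hull. Choose a compactly supported $n$-form $\omega$ with $\int_X\omega=1$, and define the \textbf{degree} of an $n$-cycle $\zeta=\sum a_\sigma\sigma$ on $X$ by the finite sum
\[
\deg\zeta=\sum a_\sigma\int_{\Delta_\sigma}\omega .
\]
Two choices of $\omega$ differ by $d\eta$ with $\eta$ compactly supported. So, by Stokes' theorem, the degree is independent of $\omega$ and vanishes on boundaries. Supporting $\omega$ in an arbitrary unit ball, we see that
\begin{equation}\label{eq:dense}
\text{if $\zeta$ has scale $s$ and $\deg\zeta\neq0$, then the vertices of $\zeta$ are $(s+1)$-dense in $X$.}
\end{equation}
Lifting a straight fundamental cycle of a closed oriented hyperbolic $n$-manifold gives a cycle $z$ of degree $1$, which we fix.

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Let $I$ be the set of all $(\lambda,\epsilon)$-quasi-isometric embeddings $f\colon X\to G$. Let $M$ be the space of functions $m\colon I\times G\to\R$ for which there is an $r$ such that $m(f,g)=0$ whenever $g\notin[f(X)]_r$. Right multiplication by $h\in G$ moves every point of $G$ the same distance, so $(mh)(f,g)=m(f,gh^{-1})$ makes $M$ a right $\R G$-module.

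The groups $H_*(G;M)$ are computed by the complex $M\otimes_{\R G}\R[G^{k+1}]$. Consider the chain map
\[
m\otimes\sigma\longmapsto\Big(\sum_{g\in G}m(f,g)\,g\sigma\Big)_{f\in I}.
\]
The action of $G$ on $G^{k+1}$ is free, with finitely many orbits of tuples of any given diameter. So this map identifies our complex with the complex of families $(\xi_f)_{f\in I}$ of chains on $G$ for which there is a single $r$ such that every $\xi_f$ is a chain of scale $r$ on $[f(X)]_r$. A class in the image of $H_n(P;M)$ is represented using tuples $\sigma\in P^{n+1}$. It is therefore represented by a family of cycles in which each tuple lies in one left coset of $P$. Such a cycle is a sum of cycles, one on each coset.

Apply the hypothesis to the class of $(f_*z)_{f\in I}$. We obtain an $r$ such that, for every $f\in I$,
\begin{equation}\label{eq:split}
f_*z=\partial\xi+\sum_{Y\in LC(\cP)}\zeta_Y,
\end{equation}
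where all the chains have scale $r$ and lie on $[f(X)]_r$, and $\zeta_Y$ is a cycle with vertices in $Y$. Only finitely many $\zeta_Y$ meet any bounded set.

Choose $\rho\colon[f(X)]_r\to X$ with $d(f\rho(g),g)\leq r$ for all $g$. This is a quasi-isometry with constants depending only on $\lambda,\epsilon,r$, and $\rho f$ is at finite distance from the identity. Hence $\deg\rho_*f_*z=1$. Applying $\rho_*$ to \eqref{eq:split} and taking degrees, we find a $Y$ with $\deg\rho_*\zeta_Y\neq0$. This cycle has a scale $s$ depending only on $\lambda,\epsilon,r$. By \eqref{eq:dense}, each $x\in X$ is within $s+1$ of $\rho(y)$ for some $y\in Y$, and then $d(f(x),y)\leq\lambda(s+1)+\epsilon+r$.
\end{proof}

\subsection{Frames}

\begin{definition}\label{defn:frame}
Let $\cH$ be a collection of subgroups of a group $G$. An \textbf{$n$-frame} for $(G,\cH)$ is a pair of subgroups $B_1,B_2\leq G$, each identified with a manifold group in $\Isom(\mathbb{H}^n)$, such that:
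\begin{enumerate}[(F1)]
\item $G$ is hyperbolic relative to $\cH\cup\set{B_1}$, and also relative to $\cH\cup\set{B_2}$;
\item $B_1$ and $B_2$ generate $G$, and $B_1\cap B_2$ is not cyclic;
\item $B_1$ and $B_2$ are not commensurable;
\item $\cH\cup\set{B_1,B_2}$ carries the $n$-th homology of $G$.
\end{enumerate}
The left cosets of $B_1$ and $B_2$ are called \textbf{sheets}. For each $g\in G$, the sheets $gB_1$ and $gB_2$ are \textbf{adjacent}.
\end{definition}

A group with a frame is finitely generated. It is hyperbolic relative to $\cH$ by Theorem \ref{thm:rh}(b), and both $B_i$ are undistorted. By (F2), adjacent sheets overlap, and any two sheets are joined by a finite sequence of adjacent ones.

\begin{lemma}\label{lem:sheets}
Let $(B_1,B_2)$ be an $n$-frame for $(G,\cH)$.
\begin{enumerate}[\rm(a)]
\item A coset in $LC(\cH)$ overlaps no sheet and no other coset in $LC(\cH)$. Distinct cosets of the same $B_i$ do not overlap.
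\item Each group $B_i\cap gB_{3-i}g^{-1}$ has infinite index in $B_i$. No sheet lies in a neighbourhood of a different sheet.
\item If $x\in G$ has only finitely many conjugates under $B_1\cap B_2$, then $x=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (F1), Theorem \ref{thm:rh}(a) and Lemma \ref{lem:cosets}.

For (b), suppose that $J=B_i\cap gB_{3-i}g^{-1}$ has finite index in $B_i$. Then $H_n(J;\Z)\neq0$, so the cover of $X/B_{3-i}$ corresponding to $g^{-1}Jg$ is compact. Thus $g^{-1}Jg$ has finite index in $B_{3-i}$, contrary to (F3). If $B_i$ lay in a neighbourhood of $gB_{3-i}$, then $J$ would have finite index in $B_i$ by Lemma \ref{lem:cosets}. Together with (a), this proves the second claim.

In (c), $x$ centralises a finite index subgroup of $B_1\cap B_2$. This subgroup is not cyclic, since torsion-free virtually cyclic groups are cyclic. As $B_1$ is almost malnormal, $x\in B_1$. Non-trivial elements of $B_1$ have cyclic centralisers, so $x=1$.
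\end{proof}

Each $B_i$ inherits a pattern from the sheets which overlap it. Define
\[
\cL_i=\set{\partial J\ :\ J=B_i\cap gB_{3-i}g^{-1}\text{ is infinite, } g\in G},
\]
where limit sets are taken for the action of $B_i$ on $X$.

\begin{lemma}\label{lem:pattern}
The groups $J$ above are quasiconvex in $B_i$, and $\cL_i$ is a pattern for $B_i$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:rh}(c) to the undistorted subgroup $B_i$ and the peripheral collection $\cH\cup\set{B_{3-i}}$. The groups $J$ form finitely many $B_i$-conjugacy classes, and are peripheral in $B_i$, hence quasiconvex. So the union of the geodesics with both ends in $\partial J$ lies in a neighbourhood of $Jo$. Since $J$ is infinite and of infinite index, $\partial J$ is a proper subset of $\partial X$ with at least two points. If $b\in B_i$ and $b\,\partial J$ has diameter at least $\delta$, then $bJo$ meets a ball about $o$ whose radius depends only on $\delta$ and $J$. This happens for only finitely many cosets $bJ$. Finally, $\cL_i$ is $B_i$-invariant and contains $\partial(B_1\cap B_2)$.
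\end{proof}

Let $S_i$ be the stabiliser of $\cL_i$ in $\Isom(X)$. By Lemma \ref{lem:stab}, it is a lattice containing $B_i$. We call the frame \textbf{asymmetric} if $S_1=B_1$ and $S_2=B_2$.

\subsection{Invariance and rigidity}

\begin{theorem}\label{thm:frames}
Let $(B_1,B_2)$ and $(B_1',B_2')$ be $n$-frames for $(G,\cH)$ and $(G',\cH')$.
\begin{enumerate}[\rm(a)]
\item If $G$ and $G'$ are quasi-isometric, then each $B_i$ is commensurable with $B_1'$ or $B_2'$.
\item If $(B_1,B_2)$ is asymmetric, then $G$ is rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $q\colon G\to G'$ be a $(\lambda,\epsilon)$-quasi-isometry, with quasi-inverse $\bar q$. The constants $R_1,\dots,R_4$ below depend only on $\lambda$, $\epsilon$ and the two framed groups. Fix quasi-isometries $\beta_i\colon X\to B_i$ with $\beta_i(bo)=b$ for all $b\in B_i$.

\medskip\noindent\emph{Step 1: $q$ preserves sheets.}
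The maps $x\mapsto q(g\beta_i(x))$ are quasi-isometric embeddings with uniform constants. By (F4) and Proposition \ref{prop:trap}, there is an $R_1$ such that for each sheet $Y$ of $G$ we can choose $Z_Y$, either a sheet of $G'$ or a coset in $LC(\cH')$, with $q(Y)\subseteq[Z_Y]_{R_1}$.

Suppose that some $Z_Y$ is in $LC(\cH')$. If $Y'$ is adjacent to $Y$, then $Z_{Y'}$ overlaps $Z_Y$, so $Z_{Y'}=Z_Y$ by Lemma \ref{lem:sheets}(a). By connectedness, $q(G)\subseteq[Z_Y]_{R_1}$. Then all of $G'$ lies in a neighbourhood of $Z_Y$, so $Z_Y$ overlaps every sheet of $G'$. This contradicts Lemma \ref{lem:sheets}(a). Hence every $Z_Y$ is a sheet.

The same argument applies to $\bar q$. If $\bar q(Z_Y)$ lies in a neighbourhood of a sheet $Y''$, then so does $Y$, and $Y''=Y$ by Lemma \ref{lem:sheets}(b). Using this and the symmetric statement, we conclude that $Y\mapsto Z_Y$ is a bijection between the sheets of $G$ and those of $G'$, and that $q(Y)$ and $Z_Y$ are at Hausdorff distance at most some $R_2$.

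\medskip\noindent\emph{Step 2: $q$ is close to an isometry on each sheet.}
Let $Y=gB_i$ and $Z_Y=g'B_j'$. For $x\in X$, choose $b'\in B_j'$ with $d(q(g\beta_i(x)),g'b')\leq R_2$, and put $\psi(x)=b'o$. Since $B_i$ and $B_j'$ are undistorted, $\psi$ is a quasi-isometry of $X$ with uniform constants.

By Lemmas \ref{lem:cosets} and \ref{lem:sheets}(a), the other sheets which overlap $Y$ are exactly the $Y'=ghB_{3-i}$ for which $J=B_i\cap hB_{3-i}h^{-1}$ is infinite. For large $r$, the set $[Y]_r\cap[Y']_r$ is at finite Hausdorff distance from $gJ$. The same description holds in $G'$. The bijection of Step 1 preserves overlapping in both directions, and for large $r$ the set $q([Y]_r\cap[Y']_r)$ is at finite Hausdorff distance from $[Z_Y]_r\cap[Z_{Y'}]_r$. So the quasiconformal boundary map of $\psi$ takes $\cL_i$ onto $\cL_j'$. By Theorem \ref{thm:biswas}, it is induced by some $\alpha\in\Isom(X)$.

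It follows that $\alpha S_i\alpha^{-1}=S_j'$. As $B_i$ and $B_j'$ have finite index in $S_i$ and $S_j'$, this proves (a).

Moreover, $\psi$ is within some uniform distance $R_3$ of $\alpha$. Indeed, each $x\in X$ is the intersection of two perpendicular geodesic lines, and by the Morse lemma $\psi(x)$ is uniformly close to the images of both under $\alpha$.

\medskip\noindent\emph{Step 3: the isometries agree.}
Now let $G'=G$, with the same asymmetric frame. In Step 2 we have $j=i$ by (F3), so $\alpha\in S_i=B_i$. Put $t_Y=g'\alpha g^{-1}\in G$. Since $\psi(bo)$ is within $R_3$ of $\alpha bo$ for all $b\in B_i$, there is an $R_4$ with
\begin{equation}\label{eq:local}
d(q(y),t_Yy)\leq R_4\quad\text{for every sheet $Y$ and every $y\in Y$.}
\end{equation}
Let $Y=gB_1$ and $Y'=gB_2$, and put $x=g^{-1}t_Y^{-1}t_{Y'}g$. For $u\in B_1\cap B_2$ the point $gu$ lies in both sheets, so
\[
d(1,u^{-1}xu)=d(t_Ygu,t_{Y'}gu)\leq2R_4.
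\]
By Lemma \ref{lem:sheets}(c), $x=1$. Thus $t_Y=t_{Y'}$ for adjacent sheets, and therefore all the $t_Y$ are equal. The sheets cover $G$, so \eqref{eq:local} says that $q$ is within $R_4$ of a left multiplication.

Finally, if the left multiplications by $t$ and $t'$ are at finite distance, then $t^{-1}t'$ has finitely many conjugates, so $t=t'$ by Lemma \ref{lem:sheets}(c).
\end{proof}

\section{Building frames by Dehn filling}\label{sec:construct}

This section is devoted to the following existence theorem.

\begin{theorem}\label{thm:construct}
Let $\Lambda_1,\dots,\Lambda_s$ be finitely generated groups such that $\Lambda_a$ is hyperbolic relative to $\cH_a\cup\set{F_a}$, with $F_a$ free of rank $2$. Let $n\geq4$ be such that $\cH_a$ carries the $n$-th homology of $\Lambda_a$ for each $a$. Let $\hat B_1,\hat B_2\leq\Isom(\mathbb{H}^n)$ be non-commensurable full lattices.

There is a group $G$ with epimorphisms $\Lambda_a\to G$, injective on the members of $\cH_a$, which has the following property. If $\cH$ is the collection of the images of the members of all the $\cH_a$, then $(G,\cH)$ has an asymmetric $n$-frame $(B_1,B_2)$ with $B_i$ of finite index in $\hat B_i$. If every $\Lambda_a$ is torsion-free, then so is $G$.
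\end{theorem}

We amalgamate $B_1$ and $B_2$, take the free product with the $\Lambda_a$, and fill so that each free factor surjects. The point requiring care is that the same filling must be valid for the two peripheral structures in (F1).

\subsection{Two peripheral structures}

\begin{lemma}\label{lem:twist}
Let $U$ and $V$ be finitely generated, with $U$ hyperbolic relative to $\mathcal{U}\cup\set{E}$, where $E$ is free on $e_1,\dots,e_l$. For any $v_1,\dots,v_l\in V$, the elements $e_jv_j$ freely generate a subgroup $P$ of $U*V$, and $U*V$ is hyperbolic relative to $\mathcal{U}\cup\set{V,P}$.
\end{lemma}
\begin{proof}
Since $U*V=U*_E(E*V)$, this group is hyperbolic relative to $\mathcal{U}\cup\set{E*V}$ by Theorem \ref{thm:rh}(e). There is an automorphism of $E*V$ which fixes $V$ and sends each $e_j$ to $e_jv_j$. So $E*V=P*V$, and Theorem \ref{thm:rh}(b) applies.
\end{proof}

Let $K=\Lambda_1*\dots*\Lambda_s$. It is hyperbolic relative to the union of the $\cH_a$, which we also denote by $\cH$. Fix a generating tuple $\kappa_1,\dots,\kappa_l$ of $K$ with $\kappa_1=\kappa_2=1$.

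By Selberg's lemma, $\hat B_i$ has a normal finite index subgroup $B_i$ which is a manifold group. Let $T_i$ be a set of coset representatives for $B_i$ in $\hat B_i$, with $1\in T_i$.

\begin{lemma}\label{lem:Ci}
There is a free subgroup $C_i\leq B_i$ of rank $l+2$ such that $B_i$ is hyperbolic relative to $\set{tC_it^{-1}:t\in T_i}$.
\end{lemma}
\begin{proof}
The fixed set of a finite normal subgroup of $\hat B_i$ is a non-empty, totally geodesic, $\hat B_i$-invariant subspace, so it is all of $X$. Thus Theorem \ref{thm:free}(a) applies, and $\hat B_i$ is hyperbolic relative to a free subgroup of rank $(l+2)(\abs{T_i}+1)$. Divide a basis into $l+2$ blocks of size $\abs{T_i}+1$. In each block choose distinct elements $x,y$ with the same image in $\hat B_i/B_i$. The elements $xy^{-1}$ generate a free factor $C_i$ of rank $l+2$ which lies in $B_i$, and $\hat B_i$ is hyperbolic relative to $C_i$.

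The groups $tC_it^{-1}$ are undistorted subgroups of $B_i$. Suppose that $b\in B_i$ and that $t'C_it'^{-1}\cap btC_it^{-1}b^{-1}$ is infinite. Then $t'^{-1}bt\in C_i\leq B_i$, so $t=t'$ and $b\in tC_it^{-1}$. The collection is therefore almost malnormal in $B_i$, and we apply Theorem \ref{thm:rh}(d).
\end{proof}

Put $\cC_i=\set{tC_it^{-1}:t\in T_i\setminus\set{1}}$. These extra peripherals will make the frame asymmetric. Write $C_i=D_i*A_i$, where $D_i$ has rank $2$ and $A_i$ has basis $x_{i,1},\dots,x_{i,l}$. Identify $D_1$ and $D_2$ with a single group $D$, and define
\[
W=B_1*_DB_2,\qquad e_{0,j}=x_{1,j}x_{2,j},\qquad E_0=\langle e_{0,1},\dots,e_{0,l}\rangle\leq W.
\]

\begin{lemma}\label{lem:W}
The group $E_0$ is free on the $e_{0,j}$. For $i=1,2$, the group $W$ is hyperbolic relative to $\set{B_i,E_0}\cup\cC_{3-i}$.
\end{lemma}
\begin{proof}
We have $B_1*_DC_2=B_1*A_2$, so $W=(B_1*A_2)*_{C_2}B_2$. By Lemma \ref{lem:Ci} and Theorem \ref{thm:rh}(e), $W$ is hyperbolic relative to $\set{B_1*A_2}\cup\cC_2$. The automorphism of $B_1*A_2$ which fixes $B_1$ and sends $x_{2,j}$ to $e_{0,j}$ shows that $E_0$ is free on the $e_{0,j}$ and that $B_1*A_2=B_1*E_0$. This proves the case $i=1$. For $i=2$, use the automorphism of $B_2*A_1$ which fixes $B_2$ and sends $x_{1,j}$ to $e_{0,j}$.
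\end{proof}

Fix a generating tuple $w_1,\dots,w_m$ of $W$ with $w_1=w_2=1$, and let
\[
\Phi=\set{\kappa_j\kappa_{j'}^{-1}:1\leq j,j'\leq l}\setminus\set{1}\subseteq K.
\]
By Theorem \ref{thm:free}(a), each $F_a$ is hyperbolic relative to a free product of $\abs{\Phi}+1$ free groups of rank $m$. One of these factors, say $E_a$, is disjoint from $\Phi$. By Theorem \ref{thm:rh}(b), $\Lambda_a$ is hyperbolic relative to $\cH_a\cup\set{E_a}$. Let $e_{a,1},\dots,e_{a,m}$ be a basis of $E_a$. Define $\Gamma=W*K$ and its subgroups
\[
P_0=\langle e_{0,j}\kappa_j:1\leq j\leq l\rangle,\qquad
P_a=\langle e_{a,j}w_j:1\leq j\leq m\rangle\quad(1\leq a\leq s).
\]

\begin{proposition}\label{prop:Gamma}
The groups $P_0,\dots,P_s$ are free on the displayed generators. For $i=1,2$, the group $\Gamma$ is hyperbolic relative to
\[
\cQ_i=\cH\cup\set{B_i}\cup\cC_{3-i}\cup\set{P_0,\dots,P_s}.
\]
\end{proposition}
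\begin{proof}
Apply Lemma \ref{lem:twist} with $U=W$ and $V=K$, using Lemma \ref{lem:W}, and then replace $K$ by $\cH$. This shows that $P_0$ is free on its generators and that $\Gamma$ is hyperbolic relative to $\cQ_i\setminus\set{P_1,\dots,P_s}$. We add the remaining groups using Theorem \ref{thm:rh}(d).

Fix $a\geq1$, and let $V_a$ be the free product of $W$ and the $\Lambda_b$ with $b\neq a$. By Lemma \ref{lem:twist}, $P_a$ is free on its generators and $\Gamma=\Lambda_a*V_a$ is hyperbolic relative to $\cH_a\cup\set{V_a,P_a}$. So $P_a$ is undistorted and almost malnormal, and it meets all conjugates of $V_a$ and of the members of $\cH_a$ trivially. Every member of $\cQ_i$ other than $P_0$ and $P_a$ belongs to $\cH_a$ or is a subgroup of $V_a$. It remains to show that no non-trivial element of $P_a$ is conjugate into $P_0$.

We compare cyclically reduced forms in $W*K$. A non-trivial element of $P_a$ lies in $W*E_a$ and is not conjugate into $W$. So its cyclically reduced form has a $K$-syllable in $E_a\setminus\set{1}$, and this is the only syllable if the length is one.

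A non-trivial element of $P_0$ is conjugate to a cyclically reduced word in the basis $e_{0,j}\kappa_j$. Expand this word. The letters $e_{0,j}^{\pm1}$ form a cyclically reduced word in $E_0$. Between cyclically consecutive letters stands one of $1$, $\kappa_j^{\pm1}$, $\kappa_j\kappa_{j'}^{-1}$, all of which lie in $\Phi\cup\set{1}$. Each maximal run of letters is non-trivial in $W$. So the element is conjugate into $W$, or has a cyclically reduced form of length at least two with every $K$-syllable in $\Phi$. Since $E_a\cap\Phi=\emptyset$, the conjugacy theorem for free products \cite[Theorem IV.1.4]{LS} completes the proof.
\end{proof}

\subsection{The filling}

Let $\Omega$ be the union of the finite sets given by Theorem \ref{thm:fill} for $\cQ_1$ and $\cQ_2$. For $0\leq a\leq s$, the first two basis elements of $P_a$ are $e_{a,1}$ and $e_{a,2}$. Choose a retraction
\[
P_a\longrightarrow\langle e_{a,1},e_{a,2}\rangle
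\]
whose kernel $N_a$ is disjoint from $\Omega$. Such retractions exist. Indeed, call the basis elements $y_1,y_2,\dots$, and for $j\geq3$ send $y_j$ to
\[
u_j=\prod_{p=jL+1}^{(j+1)L}y_1y_2^{\,p}.
\]
The kernel is normally generated by the words $y_j^{-1}u_j$. These have length at least $L^2$ and pieces of length $O(L)$, so they satisfy $C'(\frac16)$ when $L$ is large. By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, non-trivial elements of the kernel then have length at least $L^2/2$.

Let $N$ be the normal closure of $N_0,\dots,N_s$ in $\Gamma$, and let $\pi\colon\Gamma\to G=\Gamma/N$. This is a Dehn filling for both $\cQ_1$ and $\cQ_2$, in which the kernels in all other peripherals are trivial. By Theorem \ref{thm:fill}(a), $\pi$ is injective on $B_1$, $B_2$ and the members of $\cH$, and we identify these groups with their images. The groups $\pi(P_a)\cong P_a/N_a$ are free of rank $2$. Deleting them, we find that for $i=1,2$,
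\begin{equation}\label{eq:struct}
G\text{ is hyperbolic relative to }\cH\cup\set{B_i}\cup\cC_{3-i}.
\end{equation}

\begin{lemma}\label{lem:homology}
For every $\Z G$-module $M$ and every $k\geq4$, the map $H_k(\Gamma;M)\to H_k(G;M)$ is surjective.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:fill}(b), $N$ is a free product of free groups, hence free. Its abelianisation is the direct sum of the abelianisations of the factors, and $G$ permutes the summands as it permutes the cosets of the $\pi(P_a)$. So
\[
H_1(N;\Z)\cong\bigoplus_{a=0}^s\mathrm{Ind}_{\pi(P_a)}^{G}H_1(N_a;\Z).
\]
In the Lyndon--Hochschild--Serre spectral sequence, $E^2_{p,q}=H_p(G;H_q(N;\Z)\otimes M)$ vanishes for $q\geq2$. By Shapiro's lemma,
\[
E^2_{p,1}\cong\bigoplus_{a=0}^sH_p\big(\pi(P_a);H_1(N_a;\Z)\otimes M\big),
\]
which vanishes for $p\geq2$ because $\pi(P_a)$ is free. For $k\geq4$, no non-zero differential leaves $E^2_{k,0}=H_k(G;M)$. The edge map is therefore surjective.
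\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
By the choice of the retractions, $\pi(P_a)\leq\pi(E_a)$ for $0\leq a\leq s$. For $a=0$ this gives $\pi(\kappa_j)\in\pi(E_0)\leq\pi(W)$ for all $j$, so $G=\pi(W)$. For $a\geq1$ it gives $\pi(w_j)\in\pi(E_a)$ for all $j$, so $G=\pi(\Lambda_a)$.

We check that $(B_1,B_2)$ is a frame. The members of $\cC_1$ and $\cC_2$ are free, so (F1) follows from \eqref{eq:struct}. Condition (F2) holds because $G=\pi(W)$ and $D\leq B_1\cap B_2$, and (F3) holds by hypothesis. For (F4), let $M$ be an $\R G$-module. The group
\[
H_n(\Gamma;M)=H_n(W;M)\oplus\bigoplus_{a=1}^sH_n(\Lambda_a;M)
\]
surjects onto $H_n(G;M)$ by Lemma \ref{lem:homology}. Since $H_{n-1}(D;M)=0$, the Mayer--Vietoris sequence shows that $H_n(B_1;M)\oplus H_n(B_2;M)$ surjects onto $H_n(W;M)$. Each $\cH_a$ carries the $n$-th homology of $\Lambda_a$, so (F4) follows.

Next we prove asymmetry. The lattice $S_i$ contains $B_i$, so it lies in the full lattice $\hat B_i$. If $S_i\neq B_i$, then $S_i$ contains some $t\in T_i\setminus\set{1}$. Choose $u\in D\setminus\set{1}$. Its two fixed points in $\partial X$ lie in $\partial(B_1\cap B_2)\in\cL_i$. So the fixed points of $v=tut^{-1}\in B_i$ lie in $\partial J$ for some $J=B_i\cap gB_{3-i}g^{-1}$. As $J$ is quasiconvex, the axis of $v$ lies in a neighbourhood of $Jo$, and by Lemma \ref{lem:cosets} the group $\langle v\rangle\cap J$ is infinite. Thus $tC_it^{-1}\cap gB_{3-i}g^{-1}$ is infinite. But by \eqref{eq:struct}, $tC_it^{-1}$ and $B_{3-i}$ are distinct members of one peripheral collection of $G$. This contradicts Theorem \ref{thm:rh}(a).

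Finally, suppose that the $\Lambda_a$ are torsion-free, so that $\Gamma$ is torsion-free. Let $Z\leq G$ be finite cyclic. Then $\pi^{-1}(Z)$ is torsion-free and virtually free, so it is free by the Stallings--Swan theorem. Apply Lemma \ref{lem:homology} to $M=\Z[G/Z]$. By Shapiro's lemma, $H_5(\pi^{-1}(Z);\Z)=0$ surjects onto $H_5(Z;\Z)\cong Z$. So $Z$ is trivial.
\end{proof}

\section{Main Theorems}\label{sec:thms}

We begin with the most general statement and deduce the others from it.

\begin{proof}[Proof of Theorem \ref{bthm:quot}]
Let $\Lambda_1$ be the quotient of $\Lambda$ given by Theorem \ref{thm:free}(b), with $\cH_1=\cH$. Let $\Lambda_2$ be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$, which is a non-elementary hyperbolic group with property (T). Let $\Lambda_3$ be free of rank $2$, and put $\cH_2=\cH_3=\emptyset$. By Theorem \ref{thm:free}(a) and Lemma \ref{lem:carry}, these groups satisfy the hypotheses of Theorem \ref{thm:construct} for some $n\geq4$, which we fix.

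By Theorem \ref{thm:lattices}, we can choose full lattices $\hat B_{k,1},\hat B_{k,2}\leq\Isom(\mathbb{H}^n)$ for $k\in\N$, no two of which are commensurable. Let $G_k$ be the group given by Theorem \ref{thm:construct} for the $k$-th pair.

Then $G_k$ is a quotient of $\Lambda$ in which the members of $\cH$ embed, and it is hyperbolic relative to their images. It is torsion-free if $\Lambda$ is. As a quotient of $\Lambda_2$ and of $\Lambda_3$, it has property (T) and is $2$-generated. It is infinite, and groups with property (T) fix a point in every action on a tree, so it is $1$-ended by Stallings' theorem. By Theorem \ref{thm:frames}, each $G_k$ is rigid and no two are quasi-isometric.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bthm:all} and \ref{bthm:rigid}]
Let $\Lambda$ be the free product of the members of $\cH$ and a free group of rank $2$. It is hyperbolic relative to $\cH$, it is not virtually cyclic, and it has no non-trivial finite normal subgroup. It is torsion-free if the members of $\cH$ are. Apply Theorem \ref{bthm:quot}.
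\end{proof}

\begin{proof}[Proof of Corollary \ref{bcor}]
Let $\psi\colon L\to G_k$ be a quasi-isometry from a finitely generated group, with quasi-inverse $\bar\psi$. For $h\in L$, the maps $x\mapsto\psi(h\bar\psi(x))$ are quasi-isometries of $G_k$ with uniform constants. Each is therefore uniformly close to left multiplication by a unique element $\theta(h)$, and by uniqueness $\theta$ is a homomorphism. Evaluating at $\psi(1)$ shows that $\theta$ is at finite distance from $\psi$. So $\theta$ is a quasi-isometry, and has finite kernel and finite index image.

Every countable group embeds in a finitely generated group $H$, and Theorem \ref{bthm:rigid} with $\cH=\set{H}$ embeds $H$ in a rigid $2$-generated group with property (T). There are $2^{\aleph_0}$ isomorphism types of finitely generated groups, and a countable group contains only countably many of them. So there are $2^{\aleph_0}$ isomorphism types of rigid $2$-generated groups with property (T). Quasi-isometric groups have isomorphic quasi-isometry groups, so quasi-isometric rigid groups are isomorphic.
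\end{proof}

\end{document}
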